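\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{tm}{Theorem}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}

\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\oh}{\mathcal O}
\newcommand{\V}{\mathcal V}
\newcommand{\I}{\mathcal I}
\newcommand{\slr}{\mathfrak{sl}_2(\R)}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Disks on the quintic 3-fold via a cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mirror formula of Pandharipande, Solomon, and Walcher for the disk
invariants of a real quintic 3-fold is given a short proof. A cobordism with
a circle action identifies the invariant in each odd degree with a single
closed descendant integral. The disk potential is therefore a value of
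Givental's correlator, and the formula follows from the closed mirror theorem
by substitution. The comparison with the symplectic definition of the
invariants is included.
\end{abstract}

\maketitle
\setcounter{section}{-1}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Rational curves}
The genus 0 Gromov-Witten invariants of a nonsingular quintic 3-fold
$Q\subset\PP^4$ are governed by the hypergeometric series
\[
\I(t,w)=\sum_{r\geq0}e^{(w+r)t}\,
\frac{\prod_{s=1}^{5r}(5w+s)}{\prod_{s=1}^{r}(w+s)^5}
=I_0(t)+I_1(t)\,w+\cdots .
\]
They are read off from $\I/I_0$ modulo $w^4$ after the change of variables
$T=I_1/I_0$. This was predicted in \cite{cogp} and proven in \cite{g1,lly}.

\subsection{Disks}
Suppose the equation of $Q$ has real coefficients. For odd $d$, Solomon
\cite{sol} defined a virtual count $N_d^{disk}$ of holomorphic disks with
boundary on the real locus $Q_\R$ whose doubles have degree $d$. As in
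\cite{psw}, signs are determined by a $Spin$ structure induced from the ambient
space, normalized by $N_1^{disk}>0$. Set
\[
\mathcal F^{disk}(T)=\sum_{d\ odd}N_d^{disk}e^{dT/2},\qquad
J(t)=2\sum_{d\ odd}\frac{(5d)!!}{(d!!)^5}\,e^{dt/2}.
\]
Writing $d=2r+1$ and comparing terms gives
\begin{equation}\label{half}
J(t)=30\,\I(t,\tfrac12).
\end{equation}
We give a new proof of the following result, predicted by Walcher \cite{wal}
and established by Pandharipande, Solomon, and Walcher \cite{psw}.

\begin{tm}\label{main}
For every nonsingular real quintic, with $T=I_1(t)/I_0(t)$,
\[
\mathcal F^{disk}(T)=\frac{J(t)}{I_0(t)}.
\]
\end{tm}

\subsection{Reduction to closed curves}\label{closed}
Our proof realizes the substitution $w=\frac12$ geometrically. Let $S^1$ act on
$\PP^5$, with coordinates $x_0,\ldots,x_4,y$, by rotating $y$. The hyperplanes
$x_j=0$ have a common equivariant class $H$. The hyperplane $y=0$ has class
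$H-\lambda$, where $\lambda$ generates $H^2_{S^1}(\mathrm{pt},\Z)$. At the
isolated fixed point $\zeta=[0,\ldots,0,1]$, the class $H$ restricts to
$\lambda$. Linearize
\[
\V=\oh(5)\oplus\oh(1)
\]
so that its Chern roots are $5H$ and $H-\lambda$.

For $r>0$, let $\V_r\to\overline M_{0,1}(\PP^5,r)$ be the bundle with fiber
$H^0(C,f^*\V(-p))$ at $(C,p,f)$, and let $\psi$ be the cotangent class at $p$.
Since $\PP^5$ is homogeneous, $Z_r=\ev^{-1}(\zeta)$ is a compact complex
orbifold. Let $Z_0$ be a point. Define
\[
S_0=1,\qquad
S_r(\lambda,\hbar)=\int_{Z_r}\frac{e(\V_r)}{\hbar(\hbar-\psi)}.
\]
The weight of $\psi$ at a fixed map is either $0$ or $-\lambda/k$ with $k>0$.
Hence $S_r$ is a rational function, homogeneous of degree 0 and regular at
$\hbar=2\lambda$.

\begin{tm}\label{oc}
For $r\geq 0$, we have $N^{disk}_{2r+1}=30\,S_r(\lambda,2\lambda)$.
\end{tm}

The circle acts on parametrized real curves in $\PP^4$ by rotating the domain.
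In odd degree, the action has no fixed points. We exhibit a sphere bundle over
the space of these curves as the boundary of an orbifold whose fixed points all
lie in a copy of $Z_r$. Theorem \ref{oc} is then a consequence of Stokes'
theorem. Theorem \ref{main} follows by putting $\hbar=2\lambda$ in Givental's
formula for $S_r$.

\subsection{Past work}
The proof in \cite{psw} localizes with respect to a 2-torus acting on $\PP^4$.
It yields a sum over the odd covers of four invariant disks. The weights and the
sign of every cover are calculated, Givental's equivariant theorem is applied
to every term, and the sum is evaluated by a limit of weights and a binomial
identity. Popa and Zinger, and independently Shende, replaced the last step by
a residue calculation valid for complete intersections, see
\cite[Section 1.2]{pz}. In the argument below there is a single term, and its
disk is half of a line in every degree. So the covers, their signs, and the
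summation all disappear.

Like \cite{psw}, we rely on localization, on Givental's equivariant mirror
theorem for closed curves, and on the foundations of Kuranishi structures,
which are needed to define $N_d^{disk}$. No result of \cite{psw} is assumed. In
particular, we reprove their Euler class formula. The plan of that proof is
theirs, but a different choice of obstruction spaces replaces their analytic
estimates by an identity.

Several other ideas are borrowed. Identity \eqref{half} is noted in \cite{psw}.
Evaluation of a closed correlator at special values of $\hbar$ to count disks
appears in \cite{grz}. Aleshkin and Liu \cite{al} express $J$ as a central
charge of an extended linear sigma model; the link to disks there is supplied
by Theorem \ref{main}. Rotation of a parametrized domain is Givental's device
\cite{g1}. The projective bundle of Section \ref{circle} is a Seidel space
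\cite{sei}, and localization on its complex sections underlies the shift
operators of \cite{iri}. Our orientations are an elementary case of the
constructions in \cite{fooo,gz,psw,sol}.

\section{Disk invariants}\label{di}

\subsection{Real curves}
By a \emph{real curve} we mean a connected nodal curve $C$ of genus 0 with an
anti-holomorphic involution. Ours will always carry a real line bundle $L$ of
odd degree $d=2r+1$, of nonnegative degree on each component. Some invariant
component then has odd degree, and so contains a circle of real points. In
particular, the involution never exchanges the branches of a node.

For a real bundle $A$ on $C$, we write $H^0(A)$ for the space of \emph{real}
sections. The real infinitesimal deformations and automorphisms of $C$ are
denoted $\Def(C)$ and $\Aut(C)$. We fix an orientation of $\slr$. It is
preserved by $PGL_2(\R)=SO(2,1)$, and so orients $\Aut(C)$ for nonsingular $C$.

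Let $M_d$ be the moduli space of real stable maps $f:C\to\PP^4$ of degree $d$,
and put $L=f^*\oh(1)$. As the real locus of a smooth proper Deligne-Mumford
stack, $M_d$ is a closed orbifold. By the Euler sequence,
\[
TM_d=H^0(L)^{\oplus5}-\R+\Def(C)-\Aut(C).
\]
Let $F$ be the bundle with fiber $H^0(L^5)$. Its rank is $5d+1=\dim M_d$. The
equation $W$ of $Q$ defines a section of $F$, whose zero locus $M_d(Q)$ is the
space of real stable maps to $Q$.

\subsection{Definition}\label{defn}
Since $Q$ is nonsingular, there is a vector bundle $K$ on $\PP^4$ with exact
sequences
\begin{equation}\label{K}
0\to K\to\oh(1)^{\oplus5}\xrightarrow{dW}\oh(5)\to0,\qquad
0\to\oh_Q\to K|_Q\to TQ\to0.
\end{equation}
The total Stiefel-Whitney class of $K_\R$ is $(1+a)^4=1+a^4$, where $a$
generates $H^1(\R\PP^4,\Z/2)$. Choose an orientation and a $Spin$ structure on
$K_\R$. They induce the ambient structures on $Q_\R$ referred to in the
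Introduction, which are described in \cite{psw} by $Pin$ structures on
$T\R\PP^4$ and $\oh(5)_\R$.

Stable disks are halves of real stable maps. The invariant $N_d^{disk}$ is
their virtual count with respect to a Kuranishi structure and a perturbation
invariant under conjugation of disk components \cite[Section 7]{sol}. Data
pulled back from $M_d(Q)$ have this invariance, so the count can be described
as follows. A generic multivalued perturbation of the Kuranishi structure of
$M_d(Q)$ has finitely many weighted zeros, all with nonsingular domain. Each
zero has two halves, and the $Spin$ structure gives each half a sign. The
signed and weighted number of halves is $N_d^{disk}$.

\subsection{Orientations}\label{ors}
A \emph{relative orientation} of a bundle $B$ over an orbifold $Y$ is an
orientation of $\det(TY-B)$. It makes $e(B)$ a class with coefficients in the
orientation system of $Y$, which can be integrated. For $F\to M_d$, the line to
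be oriented is
\[
\Lambda(C,L)=\det\big(H^0(L)^{\oplus5}-H^0(L^5)-\R+\Def(C)-\Aut(C)\big).
\]

Complex structures enter in two ways. First, let $k$ be odd and let
$o\in\PP^1$ be a non-real point. A real section of $\oh(k)$ vanishing to order
$(k+1)/2$ at $o$ does the same at $\bar o$, and so is zero. Taylor coefficients
at $o$ therefore give an isomorphism
\begin{equation}\label{jet}
H^0(\oh(k))\cong\C^{(k+1)/2}.
\end{equation}
Second, let $C=C_+\cup C_0\cup C_-$, where $C_0$ is nonsingular and real, and
$C_\pm$ are conjugate trees of spheres, with $p\in C_+$ attached to
$o\in C_0$. For a real line bundle $A$ of nonnegative degree on the components
of $C_+$,
\begin{equation}\label{split}
0\to H^0(C_+,A(-p))\to H^0(A)\to H^0(A|_{C_0})\to0
\end{equation}
is exact, and the first term is complex. Similarly,
\begin{multline}\label{dom}
\Def(C)-\Aut(C)=-\Aut(C_0)+T_oC_0+T_oC_0\otimes T_pC_+\\
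+\Def(C_+,p)-\Aut(C_+,p),
\end{multline}
and all terms on the right but the first are complex.

\begin{lm}\label{orient}
The lines $\Lambda(C,L)$ carry orientations, continuous in families, with the
following properties.
\begin{enumerate}
\item[(i)] For nonsingular $C$, the orientation is given by \eqref{jet}, at any
non-real point, and by the orientation of $\slr$.
\item[(ii)] For $C=C_+\cup C_0\cup C_-$, the orientation is the product of the
orientation of $\Lambda(C_0,L|_{C_0})$ with the complex orientations of the
remaining terms of \eqref{split} and \eqref{dom}.
\end{enumerate}
\end{lm}

\subsection{Euler class formula}
Throughout the paper, a sign written $\pm$ in an equation is \emph{independent
of $d$}.

\begin{pr}\label{euler}
With the relative orientation of Lemma \ref{orient},
\[
N_d^{disk}=\pm\,2\int_{M_d}e(F).
\]
\end{pr}

Lemma \ref{orient} is proven in Section \ref{signs} and Proposition \ref{euler}
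in Section \ref{ecf}. We first calculate the integral.

\section{Circle actions}\label{circle}

\subsection{Weights}
The group $S^1=SO(2)$ acts on $\PP^1$ and on $\oh(1)$, commuting with
conjugation. Its fixed points are a conjugate pair $o,\bar o$. Let $\lambda$ be
the weight of $\oh(1)$ at $o$. The tangent weight at $o$ is $2\lambda$, so the
weights of \eqref{jet} are $k\lambda,(k-2)\lambda,\ldots,\lambda$. In
particular,
\begin{equation}\label{wts}
e\big(H^0(\oh(1))\big)=\lambda,\qquad e\big(H^0(\oh(5))\big)=15\lambda^3.
\end{equation}

\subsection{A projective bundle}
The action and the real structure lift to the bundle of lines
\[
\pi:P=\PP\big(\oh^{\oplus5}\oplus\oh(-1)\big)\to\PP^1.
\]
Put $L=\oh_P(1)$ and $L'=L\otimes\pi^*\oh(-1)$. We use the same letters for
their pull-backs to curves. The fiber coordinates are real invariant sections
$x_0,\ldots,x_4$ of $L$ and $y$ of $L'$. Three subvarieties will be needed.
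\begin{enumerate}
\item[(a)] The divisor $y=0$ is $\PP^1\times\PP^4$. Here $L$ is pulled back from
$\PP^4$, with the trivial action.
\item[(b)] The locus $x=0$ is a section $\sigma$ of $\pi$. Here $L=\oh(1)$, and
$y$ trivializes $L'$.
\item[(c)] The fiber $\pi^{-1}(o)$ is the $\PP^5$ of Section \ref{closed}. It
meets $\sigma$ at $\zeta$, and $L^5\oplus L'$ restricts to $\V$.
\end{enumerate}

\subsection{Real sections}
Let $X$ be the moduli space of real stable maps $f:C\to P$ of degree 1 over
$\PP^1$ with $\deg L=d$. One component of $C$, the \emph{principal} component,
is a section of $\pi$. The others map to fibers.

Since $L$ is globally generated on $P$, it has nonnegative degree on each
component of $C$. So does $L'$, except that its degree on the principal
component may be $-1$. Hence $L$, $L^5$, $L'$, and $\pi^*T\PP^1$ have no $H^1$
on $C$. By the relative Euler sequence, $f$ is unobstructed. Thus $X$ is a
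closed orbifold carrying bundles
\[
F=H^0(L^5),\qquad G=H^0(L')
\]
of ranks $5d+1$ and $d$, and
\begin{equation}\label{TX}
TX=H^0(L)^{\oplus5}+G-\R+\slr+\Def(C)-\Aut(C).
\end{equation}
The summand $\slr$ is $H^0(\pi^*T\PP^1)$. We find $\dim X=6d+4$.

Given a map $C_+\to\pi^{-1}(o)$ in $Z_r$, attach it and its conjugate to
$\sigma$. This embeds $Z_r$ equivariantly in $X$. For $r=0$, the image is the
point $[\sigma]$.

\begin{lm}\label{fixed}
Every $S^1$-fixed point of $X$ lies in $Z_r$.
\end{lm}

\begin{proof}
The trees attached to the principal component have positive degree by
stability. For a fixed map they must lie over $o$ and $\bar o$, so they are
conjugate. The degree $k$ of $L$ on the principal component is therefore odd.
This component is given by a vector
\[
(x,y)\in H^0(\oh(k))^{\oplus5}\oplus H^0(\oh(k-1))
\]
of sections without common zeros, unique up to a real scalar. The circle
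preserves the real line spanned by $(x,y)$, and so fixes the vector. Since
$H^0(\oh(k))$ has no zero weight, $x=0$. Then $y$ vanishes nowhere, and $k=1$.
\end{proof}

\subsection{The cobordism}
The coordinate $y$ is an invariant section of $G$. Its zero locus $\Gamma$ is
the space of real stable maps to $\PP^1\times\PP^4$ of bidegree $(1,d)$. The
section is transverse to zero, because the cokernel of
$H^0(f^*TP)\to H^0(L')$ lies in $H^1(f^*T(\PP^1\times\PP^4))=0$. By (b),
$\Gamma$ is disjoint from $Z_r$.

Choose an invariant metric on $G$ and a small $\delta>0$, and define
\[
Y=\{\,|y|\geq\delta\,\}\subset X,\qquad B=F\oplus(G/\R y)\to Y.
\]
The interior of $Y$ contains $Z_r$, and $\partial Y$ is identified by $y$ with
the sphere bundle of $G|_\Gamma$. The rank of $B$ is $6d=\dim Y-4$. By
\eqref{TX},
\begin{equation}\label{relor}
\det(TY-B)=\Lambda(C,L)\otimes\det\big(\slr\oplus\R y\big),
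\end{equation}
so Lemma \ref{orient} gives $B$ a relative orientation.

\subsection{Localization}
Where a circle acts without fixed points, equivariant classes are represented
by basic forms. We write $\int_{A/S^1}\beta=\int_A\theta\wedge\beta$, where
$\theta$ is a connection form with integral 1 over $S^1$. For an equivariant
class $\beta$ on $Y$ of degree $\dim Y-2$, with coefficients in the orientation
system, Kalkman's formula \cite{kal} reads
\begin{equation}\label{kalk}
\int_{\partial Y/S^1}\beta=\pm\,\lambda\int_{Z_r}\frac{\beta}{e(\Nor)}.
\end{equation}
Here $\Nor$ is the normal bundle of $Z_r$, and the sign is a matter of
convention only.

We recall the argument, which applies to orbifolds and twisted forms without
change. Remove invariant tubular neighborhoods of the components $\Phi$ of the
fixed locus. On what remains, $d(\theta\wedge\beta)$ is a basic form of top
degree, hence zero. By Stokes' theorem, the left side of \eqref{kalk} is the sum
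of the integrals of $\beta$ over the weighted projectivizations of the normal
bundles $\Nor_\Phi$. These equal $\lambda\int_\Phi\beta/e(\Nor_\Phi)$. By Lemma
\ref{fixed}, the bundle $\Nor$ has no zero weight along any $\Phi$, and the
Atiyah-Bott formula \cite{ab} on $Z_r$ collects the terms into the right side.

\section{Calculation of \texorpdfstring{$\mathcal F^{disk}$}{the disk potential}}

\subsection{Overview}
We evaluate both sides of \eqref{kalk} for $\beta=\lambda\,e(B)$. The rank of
each bundle in \eqref{TX} and \eqref{relor} has parity independent of $d$, so
reordering summands introduces only signs independent of $d$.

\subsection{Boundary term}
\begin{lm}\label{bdry}
We have $\displaystyle\int_{\partial Y/S^1}\lambda\,e(B)=\pm\int_{M_d}e(F)$.
\end{lm}

\begin{proof}
On the sphere bundle $\partial Y\to\Gamma$, the quotient $G/\R y$ is the
vertical tangent bundle, and $y$ is the inward normal of $Y$. The fiber
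$S^{d-1}$ has Euler characteristic 2. Integrating over it gives
\[
\int_{\partial Y/S^1}\lambda\,e(B)=\pm\,2\int_{\Gamma/S^1}\lambda\,e(F),
\]
where $F\to\Gamma$ is relatively oriented by $\Lambda\otimes\det\slr$.

Projection to $\PP^4$ followed by stabilization defines an $S^1$-invariant map
$\mu:\Gamma\to M_d$, and $F|_\Gamma=\mu^*F$. So $e(F)$ is the pull-back of a top
degree form on $M_d$. We may restrict to the maps $f\in M_d$ with nonsingular
domain $C$, as their preimage has full measure. Over these, $\mu$ is a fiber
bundle. The fiber consists of the real curves of bidegree $(1,1)$ in
$\PP^1\times C$:
\[
\mu^{-1}(f)=\PP_\R\big(H^0(\oh(1))\otimes\R^2\big)=S^3/\{1,-1\}.
\]
The circle acts by scalars on $S^3\subset\C^2$. The orientation of the fiber
comes from $\slr$ and depends on neither $f$ nor $d$. The integral of $\lambda$
over $S^3/S^1$ is $\pm1$, so its integral over $\mu^{-1}(f)/S^1$ is
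$\pm\frac12$. This cancels the factor 2.
\end{proof}

\subsection{Fixed term}
\begin{lm}\label{fix}
We have $\displaystyle\lambda^2\int_{Z_r}\frac{e(B)}{e(\Nor)}
=\pm\,15\,S_r(\lambda,2\lambda)$.
\end{lm}

\begin{proof}
Let $r>0$. A point of $Z_r$ has domain $C_+\cup\sigma\cup C_-$. For $A=L$,
$L^5$, and $L'$, the last term of \eqref{split} is $H^0(\oh(1))$,
$H^0(\oh(5))$, and $\R y$ respectively. Hence $G/\R y=H^0(C_+,L'(-p))$, and
\[
B|_{Z_r}=H^0(\oh(5))+\V_r.
\]
Substitute \eqref{split} and \eqref{dom} in \eqref{TX}. The line $\R y$ cancels
$\R$, and $\slr$ cancels $\Aut(\sigma)$. These cancellations take place on
$\sigma$ and do not involve $d$. The terms on $C_+$ alone add up to $TZ_r$.
What is left is
\[
\Nor=H^0(\oh(1))^{\oplus5}+T_o\sigma+T_o\sigma\otimes T_pC_+.
\]
The three pieces deform the section, move the node along it, and smooth the
node.

By Lemma \ref{orient}, the relative orientation \eqref{relor} agrees, up to a
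sign independent of $d$, with the complex orientations of $TZ_r$ and of these
pieces of $B$ and $\Nor$. Therefore, by \eqref{wts},
\[
\lambda^2\,\frac{e(B)}{e(\Nor)}
=\pm\,\lambda^2\,\frac{15\lambda^3\,e(\V_r)}{\lambda^5\cdot2\lambda\,(2\lambda-\psi)}
=\pm\,\frac{15\,e(\V_r)}{2\lambda\,(2\lambda-\psi)}.
\]
For $r=0$, the bundle $\V_r$ and the two node factors are absent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{oc}]
Proposition \ref{euler}, formula \eqref{kalk}, and Lemmas \ref{bdry} and
\ref{fix} give $N_{2r+1}^{disk}=\pm30\,S_r(\lambda,2\lambda)$. Since $S_0=1$ and
$N_1^{disk}>0$, the sign is positive.
\end{proof}

\subsection{Mirror transform}
We use Givental's theorem in the following form, see \cite[Section 11]{g1} and
\cite[Theorem 0.2 and Remark 4]{g2}. Let a torus act diagonally on $\PP^n$. Let
$h_0,\ldots,h_n$ be the classes of the coordinate hyperplanes, and put $H=h_0$.
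Let $\V=\bigoplus\oh(l_i)$, with $l_i>0$ and $\sum l_i=n+1$, be linearized with
Chern roots $v_i$. Define $\V_r$ as in Section \ref{closed}, and set
\begin{align*}
S(T,\hbar)&=e^{HT/\hbar}\Big(1+\sum_{r>0}e^{rT}\,
\ev_*\frac{e(\V_r)}{\hbar(\hbar-\psi)}\Big),\\
S^*(t,\hbar)&=e^{Ht/\hbar}\sum_{r\geq0}e^{rt}\,
\frac{\prod_i\prod_{s=1}^{l_ir}(v_i+s\hbar)}
{\prod_j\prod_{s=1}^{r}(h_j+s\hbar)}.
\end{align*}
If $S^*=g_0(t)+g_1(t)H/\hbar+O(\hbar^{-2})$ for scalar series $g_0,g_1$, then
\begin{equation}\label{giv}
S(g_1/g_0,\hbar)=S^*(t,\hbar)/g_0.
\end{equation}
Givental uses a 2-pointed correlator, which the string equation converts to
ours. He allows independent weights on the coordinates and on the summands of
$\V$. The coefficients of both series are polynomial in the weights, so the
weights may be specialized freely.

\subsection{Proof of Theorem \ref{main}}
For the data of Section \ref{closed}, the factors $H-\lambda+s\hbar$ cancel
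between the numerator and the denominator of $S^*$. Thus
\[
S^*(t,\hbar)=\I(t,H/\hbar),\qquad g_0=I_0,\qquad g_1=I_1.
\]
Restriction of \eqref{giv} to $\zeta$ yields
\[
\sum_{r\geq0}e^{(\lambda/\hbar+r)T}S_r(\lambda,\hbar)
=\frac{\I(t,\lambda/\hbar)}{I_0(t)}.
\]
After division by $e^{\lambda t/\hbar}$, the coefficient of each power of $e^t$
is an identity of rational functions regular at $\hbar=2\lambda$. By Theorem
\ref{oc} and \eqref{half},
\[
\mathcal F^{disk}(T)=30\sum_{r\geq0}e^{(\frac12+r)T}S_r(\lambda,2\lambda)
=\frac{30\,\I(t,\frac12)}{I_0(t)}=\frac{J(t)}{I_0(t)},
\]
as claimed. \qed

\section{Proof of the orientation lemma}\label{signs}

\subsection{Evaluation at divisors}
Let $A$ be $L$ or $L^5$. Call an effective divisor $D$ of nonsingular points of
$C$ \emph{admissible} if $D\cap\overline D=\emptyset$ and $A(-D-\overline D)$
has no cohomology. Restriction to $D$ then identifies $H^0(A)$ with the complex
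vector space $H^0(D,A|_D)$, and so orients it. An admissible divisor extends to
nearby curves, and these orientations vary continuously. Replacing a simple
point of $D$ by its conjugate reverses the orientation.

Suppose $C$ is nonsingular. The divisors of degree $(\deg A+1)/2$ in one open
half of $C$ are admissible and form a connected family. They all give the
orientation \eqref{jet} for $o$ in that half. Changing the half multiplies the
orientation of $H^0(L)^{\oplus5}-H^0(L^5)$ by
\[
(-1)^{5(d+1)/2+(5d+1)/2}=(-1)^{5d+3}=1.
\]
So (i) defines a canonical orientation of $\Lambda(C,L)$ for nonsingular $C$.

\subsection{Real nodes}
In genus 0, the bundle $L$ deforms uniquely with $C$. It suffices to extend the
orientation over the real versal deformation space of $C$. This space is a
manifold, so only strata of codimension 1 matter. They parametrize curves
$C_0\cup C_1$ with one real node, where $L$ has odd degree on $C_0$ and even
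degree $2k$ on $C_1$.

Choose real coordinates $z$ on $C_0$ and $u$ on $C_1$, with the node at a finite
value of $z$ and at $u=\infty$. Nearby curves are obtained by the gluing
\begin{equation}\label{glue}
z=b+\tau u,\qquad (b,\tau)\in\R^2.
\end{equation}
The Lie algebra $\mathfrak a$ of translations and dilations of $u$ acts on the
parameters by $\tau\partial_b$ and $\tau\partial_\tau$. Along the family,
\[
\Def(C)-\Aut(C)=\R^2-\mathfrak a-\slr.
\]
For $\tau\neq0$, the first two terms cancel through a map of determinant
$\tau^2>0$. Hence the orientation given by $\slr$ extends across $\tau=0$.

Choose halves of $C_0$ and $C_1$. For each $A$, choose a reduced divisor $D$ in
these halves so that $A(-D-\overline D)$ has degree $-1$ on $C_0$ and $0$ on
$C_1$. Then $D$ is admissible. It has $k$ points on $C_1$ for $A=L$, and $5k$
points for $A=L^5$. For one sign of $\tau$, all of $D$ lies in one half of the
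glued curve. For the other sign, the points from $C_1$ lie in the opposite
half. The resulting discrepancy in the orientation of
$H^0(L)^{\oplus5}-H^0(L^5)$ is $(-1)^{5k+5k}=1$. The orientation of $\Lambda$
therefore extends.

\subsection{Conjugate nodes}
By continuity, we may assume $C_+$ is nonsingular in (ii). The smoothing of the
node is again given by \eqref{glue}, now with $b$, $\tau$, and $\mathfrak a$
complex. The cancelling map is complex linear, so the limiting orientation of
\eqref{dom} is the one claimed.

Choose $D=D_0+D_+$, where $D_0$ is admissible for $A|_{C_0}$ and lies in the
half containing $o$, and $D_+\subset C_+$ has degree $\deg A|_{C_+}$. Both
should avoid the node. Then $D$ is admissible, and lies in one half after
smoothing. Restriction to $D$ is triangular with respect to \eqref{split}. It is
complex linear on the first term, and is restriction to $D_0$ on the last. This
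proves (ii) and completes the proof of Lemma \ref{orient}. \qed

\section{Proof of the Euler class formula}\label{ecf}

\subsection{Spin orientations}
Let $f:C\to\PP^4$ be a smooth real map, of nonnegative degree on each
component. Pulling back Chern connections makes $L=f^*\oh(1)$ and $f^*K$
holomorphic. The maps in \eqref{K} intertwine the Cauchy-Riemann operators up to
terms of order zero. Hence, up to a positive scalar, there is a canonical
isomorphism
\begin{equation}\label{detK}
\Lambda(C,L)\cong\det\big(H^0(f^*K)-H^1(f^*K)-\R+\Def(C)-\Aut(C)\big).
\end{equation}
When $f$ maps to $Q$, the right side is the orientation line of the Kuranishi
structure of $M_d(Q)$.

For nonsingular $C$ with a chosen half, the $Spin$ structure orients the right
side of \eqref{detK}. One trivializes $f^*K$ over the disk, compatibly with the
$Spin$ structure on the boundary, and deforms to the standard operator with
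kernel $\R^4$. For maps to $Q$, this gives the signs of Section \ref{defn}. The
$Spin$ orientation is continuous, and gluing a sphere at an interior point
multiplies it by the complex orientation \cite[Chapter 8]{fooo}.

\begin{lm}\label{spin}
The $Spin$ orientation differs from the orientation of Lemma \ref{orient} by a
sign independent of the map, the half, and the degree.
\end{lm}

\begin{proof}
The degree identifies $\pi_2(\PP^4,\R\PP^4)$ with $\Z$, so disks of degree $d$
form a connected space. The two orientations therefore differ by a sign
$\epsilon_d$. Attach a sphere of degree $r$ to half of a real line and smooth
the node. By Lemma \ref{orient}(ii), both orientations are multiplied by the
complex orientation. Thus $\epsilon_{2r+1}=\epsilon_1$.
\end{proof}

\subsection{Kuranishi structures}
Two facts from the general theory are required. The first is the construction
of the charts \cite{fo,fooo2,sol}. For $m\in M_d(Q)$ and a real map
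$g:C\to Q$ near $m$, one chooses a finite dimensional space $E_m(g)$ of real
$(0,1)$-forms with values in $g^*TQ$, supported away from the nodes. The
linearized equation is required to be surjective modulo $E_m$. Then
\[
V_m^Q=\{\,g\mid\bar\partial g\in E_m(g)\,\}
\]
is a chart with obstruction bundle $E_m$ and section $\bar\partial$. Coordinate
changes come from inclusions $E_{m'}\subset E_m$.

The second is invariance under embeddings. An \emph{embedding} of Kuranishi
structures on the same space consists of inclusions of charts
$(V',E',s')\subset(V,E,s)$, compatible with coordinate changes, for which $ds$
identifies the normal bundle of $V'$ with $E/E'$. For a compact space without
boundary of virtual dimension 0, an orientation preserving embedding does not
change the virtual count, see \cite[II, Section 9]{fooo2} and \cite{fooo3}.

\subsection{Proof of Proposition \ref{euler}}
Following \cite{psw}, we embed the structure of $Q$ and the structure
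$(M_d,F,W)$ in a third one. Let $\nabla$ be the Fubini-Study connection on
$\oh(5)$. Since $W$ is holomorphic, $\nabla W$ is complex linear. On a small
tubular neighborhood $\rho:U\to Q$,
\[
\Theta=\ker\big(\nabla W:T\PP^4\to\oh(5)\big)
\]
is a complex subbundle extending $TQ$. Choose a complex linear isomorphism
$\rho^*TQ\cong\Theta$ equal to the identity over $Q$. All choices are made to
commute with conjugation.

For a real map $f:C\to\PP^4$ near $m$, view $E_m(\rho\circ f)$ as a space of
forms with values in $f^*\Theta\subset f^*T\PP^4$. With these obstruction
spaces, the construction of charts for the target $\PP^4$ gives manifolds
\[
V_m=\{\,f\mid\bar\partial f\in E_m(\rho\circ f)\,\}.
\]
By the choice of $\Theta$, every $f\in V_m$ satisfies
\[
\bar\partial(W\circ f)=\nabla W(\bar\partial f)=0.
\]
So $W\circ f$ lies in $H^0(L^5)$ even when $f$ is not holomorphic. Since
$H^1(L^5)=0$, the spaces $H^0(L^5)$ form a bundle $F$ over $V_m$. Its smooth
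structure is that of the chart for maps to the total space of $\oh(5)$, with
$E_m$ lifted horizontally. We obtain a Kuranishi structure
\begin{equation}\label{big}
\big(V_m,\ E_m\oplus F,\ (\bar\partial,W)\big)
\end{equation}
on $M_d(Q)$, with orientation line $\Lambda(C,L)$.

Each of the two sections is transverse to zero at $m$, and hence on $V_m$ after
shrinking. For $\bar\partial$, the reason is $H^1(m^*T\PP^4)=0$. For $W$, the
kernel of the derivative is $T_mV_m^Q$, whose codimension in $T_mV_m$ is the
rank of $F$ by Riemann-Roch.

The zero locus of $W$ is exactly $V_m^Q$, and the zero locus of $\bar\partial$
is a chart of $M_d$. Thus both $(V_m^Q,E_m,\bar\partial)$ and $(M_d,F,W)$ embed
in \eqref{big}. When all three are oriented by $\Lambda$, their virtual counts
agree. The count of $(M_d,F,W)$ is the Euler number $\int_{M_d}e(F)$. The disk
count takes each zero twice, once for each half, and by Lemma \ref{spin} its
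signs differ from those of $\Lambda$ by the constant $\epsilon_1$. \qed

\section{Low degrees}
For $d=1$, Lemmas \ref{bdry} and \ref{fix} give $N_1^{disk}=30$, in agreement
with \cite{sol}. For $d=3$, Theorem \ref{oc} can be evaluated without the
mirror theorem. The space $Z_1$ of lines through $\zeta$ is $\PP^4$. If $h$ is
its hyperplane class, then $\psi=h-\lambda$. Setting $\lambda=1$,
\[
N_3^{disk}=30\int_{\PP^4}\frac{(h-1)\prod_{k=1}^5(5-k+kh)}{2(3-h)}
=30\cdot\frac{460}{9}=\frac{4600}{3},
\]
which is the value tabulated in \cite{psw}.

\end{document}
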